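\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Unicellular compact perturbations]{Rigid flags and unicellular compact perturbations of Hilbert space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which operators on a separable Hilbert space become unicellular after a compact perturbation. They are the biquasitriangular operators with connected essential spectrum. The perturbation can be made arbitrarily small exactly when the spectrum is connected as well. In particular, every plane continuum is the spectrum of a unicellular operator of the form normal plus compact. The proof joins the blocks of a finite flag by long strings of non-zero entries, until every invariant subspace has to respect the flag. We also show that the commutant of a unicellular Hilbert--Schmidt operator need not be abelian.
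\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cH$ stands for a separable infinite dimensional complex Hilbert space. Operators are bounded, and $\Lat T$ is the lattice of closed invariant subspaces of $T$. Two classes of operators have been proposed as infinite dimensional substitutes for the Jordan block.

\begin{defn}
An operator $T$ is \emph{unicellular} if $\Lat T$ is totally ordered by inclusion. It is \emph{strongly irreducible} if it commutes with no idempotent other than $0$ and $I$.
\end{defn}

The two notions agree for matrices. On $\cH$, the first is much more restrictive than the second, which is known to be flexible. Herrero asked whether every operator with connected spectrum has small compact perturbations that are strongly irreducible. After partial results, among them \cite{Ji,JPW}, the question was answered by Y.~Q. Ji and Jiang \cite{JJ}.

\begin{thm}\label{si}
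If the spectrum of an operator $A$ on $\cH$ is connected and $\ve>0$, then $A+K$ is strongly irreducible for some compact $K$ with $\|K\|<\ve$.
\end{thm}

The corresponding problem for unicellular operators requires control of every invariant subspace, and far less is known about it. The standard examples are the Volterra operator, weighted shifts, and operators assembled from these (cf. \cite{RR,Dom,BD}). Foia\c{s} and Williams \cite{FW} showed that the spectrum of a unicellular operator need not be a single point. Recently, Aleman and Bergman \cite{AB} found unicellular rank one perturbations of certain compact operators, including Green's operators of canonical systems.

The closest general result is due to Herrero \cite{H90}, who constructed a unicellular quasi-nilpotent operator with no compact power. Its similarity orbit is dense in the closure of the nilpotent operators, and this identifies the norm closure of the set of unicellular operators. However, the approximants so obtained have a single point in their spectrum, whereas a compact perturbation cannot change the essential spectrum. As far as we know, it has remained open which operators have unicellular compact perturbations, and even which sets are spectra of unicellular operators.

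In this paper, we settle both questions. An operator $A$ has a unicellular compact perturbation if and only if it is biquasitriangular and its essential spectrum is connected. The perturbation can be taken arbitrarily small if and only if, in addition, the spectrum of $A$ is connected (Theorem \ref{main}). Thus ``strongly irreducible'' can be replaced by ``unicellular'' in Theorem \ref{si} for every operator for which the Fredholm index and the essential spectrum allow it. Every non-empty compact connected set occurs as a spectrum (Corollary \ref{spectra}).

The method has a parallel in the work of K.~Ji, Jiang, Keshari and Misra \cite{JJKM}. They consider upper triangular matrices of Cowen--Douglas operators in which consecutive blocks are joined by non-zero intertwiners. The product of these links carries information from one end of the flag to the other, and makes the flag rigid: the whole commutant is upper triangular. We also use finite flags whose infinite dimensional blocks have a common spectral picture, but we insert a long string of links between two prescribed positions. In \cite{JJKM}, the product of the links is exploited through the Kleinecke--Shirokov theorem. Here it is made to dominate the resolvent, so that it constrains all invariant subspaces, and does so stably under perturbation. The tools for preparing the flags are standard in the approximation theory of operators \cite{Hbook}.

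Section 2 introduces the flags, and Section 3 proves the rigidity theorem and its consequences. In Section 4, a flag of length three shows that a unicellular operator, unlike a Jordan block, can have a non-abelian commutant.

\section{A class of operators with finite flags}

\subsection{\large\sf Definitions}
We write $\sigma(T)$ and $\sigma_e(T)$ for the spectrum and the essential spectrum. The set of isolated points of $\sigma(T)$ whose Riesz projection has finite rank is denoted by $\sigma_0(T)$. Put
$$d(T)=\sup\{\dist(\lambda,\sigma_e(T)):\lambda\in\sigma_0(T)\},$$
with $d(T)=0$ if $\sigma_0(T)$ is empty. We call $T$ \emph{biquasitriangular} if $T-\lambda$ has index $0$ whenever it is semi-Fredholm. This is equivalent to the usual definition (cf. \cite[Chapter 6]{Hbook}), and it is unaffected by compact perturbations. The operator $x\mapsto\langle x,b\rangle a$ is written $a\otimes b$, and $P_{\cM}$ is the orthogonal projection onto $\cM$.

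We need three classical results. The first is due to Apostol, Foia\c{s} and Voiculescu \cite{AFV}; see also \cite[Theorem 5.1]{Hbook}. The second is the biquasitriangular case of \cite[Theorem 3.48]{Hbook}, which rests on Apostol's work \cite{Ap}. The third is Voiculescu's theorem \cite{V}.

\begin{thm}\label{tools}
Let $T$ be an operator on $\cH$ and let $\ve>0$.
\begin{enumerate}
\item[(A)] $T$ is a norm limit of nilpotent operators if and only if it is biquasitriangular, $\sigma(T)$ and $\sigma_e(T)$ are connected, and $0\in\sigma_e(T)$.
\item[(B)] If $T$ is biquasitriangular, then there is a compact $K$ such that $\|K\|<\ve+d(T)$ and $\sigma(T+K)=\sigma_e(T)$.
\item[(C)] Let $\rho$ be a unital $*$-representation of $C^*(T,I)$ on a separable Hilbert space that annihilates the compact operators in this algebra. Then there is a compact $K$ with $\|K\|<\ve$ such that $T+K$ is unitarily equivalent to $T\oplus\rho(T)$.
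\end{enumerate}
\end{thm}

The following well-known observation gives the necessary conditions.

\begin{prop}\label{nec}
If $T$ is a unicellular operator on $\cH$, then $T$ is biquasitriangular, and $\sigma(T)=\sigma_e(T)$ is connected.
\end{prop}

\begin{proof}
A disconnected spectrum would give two incomparable Riesz subspaces. Each of $T$ and $T^*$ has at most one eigenvalue, since distinct invariant lines are incomparable.

Suppose that $T-\lambda$ is semi-Fredholm. The nullity and the defect of $T-\mu$ are constant for $\mu$ in a punctured neighbourhood of $\lambda$, so both vanish there. Hence $T-\mu$ is invertible for these $\mu$, and $T-\lambda$ is Fredholm of index $0$. If $\lambda$ were in $\sigma(T)$, connectedness would give $\sigma(T)=\{\lambda\}$, and $\sigma_e(T)$ would be empty. Therefore $T-\lambda$ is invertible.
\end{proof}

From now until the end of the proof of Theorem \ref{rigid}, $X$ is a compact connected set with
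\begin{equation}\label{norm}
0\in X\subseteq\{z:\re z\le0\}.
\end{equation}
Every non-empty compact connected set has a translate of this kind.

\begin{defn}
Let $\cC(X)$ be the class of biquasitriangular operators $B$, on separable infinite dimensional spaces, with $\sigma(B)=\sigma_e(B)=X$. A \emph{flag} for an operator $T$ on $\cG$ is an ordered decomposition $\cG=\cG_1\oplus\cdots\oplus\cG_m$ in which
$$T=\begin{pmatrix}T_1&S_{1,2}&\cdots&S_{1,m}\\0&T_2&\ddots&\vdots\\ \vdots&\ddots&\ddots&S_{m-1,m}\\0&\cdots&0&T_m\end{pmatrix},$$
and for each $i$, either $T_i\in\cC(X)$, or $\dim\cG_i=1$ and $T_i=0$.

We fix a unit vector in each one dimensional summand and call it an \emph{atom}. We write $v\prec u$ if the atom $v$ comes before the atom $u$. A second flag, possibly for another operator on a larger space, \emph{extends} the first if it retains all these atoms, in the same order.
\end{defn}

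An operator with a flag has its spectrum in $X$. Its adjoint has a flag in the reverse order, relative to the complex conjugate of $X$, which also satisfies \eqref{norm}. Consequently, the next two lemmas apply to adjoints as well.

\subsection{\large\sf Refinement of a flag}
We first split a finite dimensional piece off a single block without leaving the class $\cC(X)$.

\begin{lem}\label{split}
Let $B\in\cC(X)$ and $\delta>0$. There are a compact $K$ with $\|K\|<\delta$ and a finite dimensional subspace $\cE$ such that, on $\cE\oplus\cE^\perp$,
$$B+K=\begin{pmatrix}J&*\\0&B_1\end{pmatrix},\qquad B_1\in\cC(X).$$
We may require either of the following.
\begin{enumerate}
\item[(i)] $\cE$ contains a prescribed finite dimensional subspace $\cE_0$, and $J$ is nilpotent.
\item[(ii)] $\cE$ has a prescribed dimension $L$, and $J=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By upper semicontinuity of the spectrum, choose $0<\eta<\delta/3$ so that $\sigma(B')$ lies within distance $\delta/3$ of $X$ whenever $\|B'-B\|<\eta$.

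For (i), Theorem \ref{tools}(A) gives a nilpotent $N$ with $\|B-N\|<\eta$. Put $\cE=\sum_{k\ge0}N^k\cE_0$ and $J=N|_{\cE}$. For (ii), note that $B$ is not semi-Fredholm. The spectral subspace of $|B|$ for $[0,\eta/2]$ is therefore infinite dimensional. Let $\cE$ be an $L$ dimensional subspace of it, and put $J=0$.

In both cases $B'=B+(J-B)P_{\cE}$ satisfies $\|B'-B\|<\eta$ and has the form $\big(\begin{smallmatrix}J&*\\0&B_2\end{smallmatrix}\big)$. Since $\cE$ is finite dimensional, $B_2$ is biquasitriangular and $\sigma_e(B_2)=X$. If $B'-\lambda$ is invertible, then $J-\lambda$ is injective, hence invertible, and so $B_2-\lambda$ is invertible. Thus $\sigma(B_2)\subseteq\sigma(B')$ and $d(B_2)\le\delta/3$. By Theorem \ref{tools}(B), a compact perturbation of norm less than $2\delta/3$ moves $B_2$ into $\cC(X)$.
\end{proof}

\begin{lem}\label{root}
Let $T$ have a flag $\cG_1\oplus\cdots\oplus\cG_m$. Let $\cE_0$ be a finite dimensional subspace and let $\delta>0$. There are a block diagonal compact $K$ with $\|K\|<\delta$ and a flag for $T+K$, obtained by splitting the summands $\cG_i$, such that $\cE_0$ lies in an invariant subspace of $T+K$ spanned by atoms. In particular, $(T+K)^r\cE_0=0$ for some $r$.
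\end{lem}

\begin{proof}
We choose finite dimensional subspaces $\cE_i\subseteq\cG_i$ and operators $K_i$ for $i=m,m-1,\ldots,1$. If $\dim\cG_i=1$, take $\cE_i=\cG_i$ and $K_i=0$. Otherwise, apply Lemma \ref{split}(i) to $T_i$, with
$$\cE_i\supseteq P_{\cG_i}\cE_0+\sum_{j>i}S_{i,j}\cE_j.$$
Pick an orthonormal basis of $\cE_i$ in which $(T_i+K_i)|_{\cE_i}$ is strictly upper triangular, and replace $\cG_i$ by these basis vectors, followed by $\cG_i\ominus\cE_i$.

This gives a flag for $T+K$, where $K=\bigoplus K_i$. The subspace $\bigoplus\cE_i$ contains $\cE_0$ and is invariant. It is spanned by atoms, and $T+K$ is strictly upper triangular on it.
\end{proof}

\subsection{\large\sf Models for operators in $\cC(X)$}
The links will be built in spare direct summands, which Voiculescu's theorem provides.

\begin{prop}\label{model}
Let $A\in\cC(X)$ and $\ve>0$. There are $R\in\cC(X)$ and a compact $K$ with $\|K\|<\ve$ such that $A+K$ is unitarily equivalent to $A\oplus R\oplus R\oplus\cdots$.
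\end{prop}

\begin{proof}
Take a faithful unital representation, of infinite multiplicity and on a separable space, of the image of $C^*(A,I)$ in the Calkin algebra. Let $R$ be the image of $A$. Then $\sigma(R)=X$.

For $\lambda\in X$, neither $(A-\lambda)^*(A-\lambda)$ nor $(A-\lambda)(A-\lambda)^*$ is Fredholm. The corresponding products for $R$ are therefore not invertible and, by infinite multiplicity, not Fredholm. So $R-\lambda$ is not semi-Fredholm, and $R\in\cC(X)$. Now apply Theorem \ref{tools}(C) to the sum of countably many copies of the representation.
\end{proof}

Fix such a model, and write $\cH=\cH_0\oplus\cH_1\oplus\cdots$ for the corresponding decomposition.

\begin{defn}
An \emph{admissible operator} is an operator $T=T_{\cG}\oplus R\oplus R\oplus\cdots$ together with a flag for $T_{\cG}$, where $\cG=\cH_0\oplus\cdots\oplus\cH_k$ for some $k\geq0$. The summands $\cH_j$ with $j>k$ are called \emph{spare}.
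\end{defn}

The model itself is admissible, with a flag of length one. Every admissible operator has its spectrum in $X$. At any time we may append the first spare summand to the end of the flag, without changing the operator.

\section{Rigidity of the flag}

\subsection{\large\sf Linking two atoms}
We begin with a single pair of atoms $v\prec u$. The aim is to force every invariant subspace either to be almost orthogonal to $u$ or almost to contain $v$.

\begin{prop}\label{link}
Let $T$ be admissible, let $v\prec u$ be atoms, and let $\ve,\eta>0$. There are an admissible operator $T'$, whose flag extends that of $T$, and a number $\delta>0$ with the following properties.
\begin{enumerate}
\item[(i)] $T'-T$ is compact and $\|T'-T\|<3\ve$.
\item[(ii)] If $S$ is any operator with $\|S-T'\|<\delta$ and $\cM\in\Lat S$, then
$$\|P_{\cM}u\|\,\|(I-P_{\cM})v\|\le\eta.$$
\end{enumerate}
\end{prop}

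\begin{proof}
{\sf Step 1: Preparing $u$ and $v$.}
Apply Lemma \ref{root}, with $\cE_0=\mathbb Cv$, to the restriction of $T$ to the summands of the flag up to and including $\mathbb Cv$. Apply it also, with $\cE_0=\mathbb Cu$, to the restriction of $T^*$ to the summands of the flag from $\mathbb Cu$ onwards. The two perturbations are block diagonal and act on different summands. So, at the cost of a compact perturbation of norm less than $\ve$, we may assume that
\begin{equation}\label{nil}
T^rv=0,\qquad T^{*r}u=0
\end{equation}
for some $r\ge1$. The interval $\Delta=[\ve/4,\ve/2]$ is disjoint from $X$. Put
$$C=2\max_{z\in\Delta}\|(z-T)^{-1}\|.$$

{\sf Step 2: The links.}
Let $L\geq 1$ be an integer, to be chosen later, and let $\cH'$, $\cH''$ be the first two spare summands. Apply Lemma \ref{split}(ii) to $R$ on $\cH'$ and to $R^*$ on $\cH''$, with perturbations of norm less than $\min(\ve,1/C)$. We obtain an operator $T_0$ and orthonormal vectors $g_1,\ldots,g_L\in\cH'$ and $h_1,\ldots,h_L\in\cH''$ such that
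$$T_0g_j=0,\qquad T_0^*h_j=0,\qquad 1\le j\le L.$$
The subspaces $\cG$, $\cH'$ and $\cH''$ reduce $T_0$, and $T_0=T$ on $\cG$. The resolvent $\cR(z)=(z-T_0)^{-1}$ satisfies $\|\cR(z)\|\le C$ on $\Delta$, whatever the value of $L$.

Immediately after $v$, insert into the flag the terms
$$g_1,\ \ldots,\ g_L,\quad \cH'\ominus\bigvee_jg_j,\quad \cH''\ominus\bigvee_jh_j,\quad h_L,\ \ldots,\ h_1.$$
With this flag, $T_0$ is admissible. Set $g_0=v$ and $h_0=u$, and define
$$D=\ve\sum_{j=1}^L\big(g_{j-1}\otimes g_j+h_j\otimes h_{j-1}\big),\qquad T_1=T_0+D,\qquad T'=T_1+\ve\,g_L\otimes h_L.$$
Thus $T'-T_0$ is $\ve$ times the partial isometry that shifts along the string
$$u\to h_1\to\cdots\to h_L\to g_L\to\cdots\to g_1\to v.$$
Each arrow points to an earlier atom. Hence $T_1$ and $T'$ are admissible with the same flag, and (i) holds.

{\sf Step 3: The resolvent of $T_1$.}
Let $z\in\Delta$. We claim that
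\begin{equation}\label{DRD}
D\cR(z)D=z^{-1}D^2.
\end{equation}
It suffices to check that $\langle\cR(z)a,b\rangle=z^{-1}\langle a,b\rangle$ for
$$a\in\{g_0,\ldots,g_{L-1},h_1,\ldots,h_L\},\qquad b\in\{g_1,\ldots,g_L,h_0,\ldots,h_{L-1}\}.$$
This is clear if $a=g_j$ or $b=h_j$ with $j\ge1$. If $a=v$ and $b=u$, both sides vanish because $v\prec u$. In the remaining cases, $a$ and $b$ lie in different members of the list $\cG,\cH',\cH''$, and again both sides vanish.

Since $D^{L+1}=0$, equation \eqref{DRD} shows that the Neumann series terminates:
$$(z-T_1)^{-1}=\cR(z)+\cR(z)\Big(\sum_{k=1}^Lz^{1-k}D^k\Big)\cR(z).$$
As $\|D\|=\ve$ and $\ve/z\geq2$, we obtain
\begin{equation}\label{small}
\|(z-T_1)^{-1}\|\le C+C^2\ve L(\ve/z)^L.
\end{equation}

{\sf Step 4: The contribution of the whole string.}
For $z\in\Delta$, put
\begin{align*}
p(z)&=\sum_{k=0}^{r-1}z^{-k-1}T^kv+\frac1\ve\sum_{j=1}^L(z/\ve)^{j-1}g_j,\\
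q(z)&=\sum_{k=0}^{r-1}z^{-k-1}T^{*k}u+\frac1\ve\sum_{j=1}^L(z/\ve)^{j-1}h_j.
\end{align*}
By \eqref{nil}, the first sum in $p(z)$ is $\cR(z)v$. This vector lies in $\cG$ and is orthogonal to $u$, so $T'-T_0$ annihilates it. Also $T'g_j=\ve g_{j-1}$ for $j\ge1$. Therefore
$$(z-T')p(z)=v+\sum_{j=1}^L\big((z/\ve)^jg_j-(z/\ve)^{j-1}g_{j-1}\big)=(z/\ve)^Lg_L.$$
Likewise, the first sum in $q(z)$ is $\cR(z)^*u$, which lies in $\cG$ and is orthogonal to $v$. Since $T_1^*h_j=\ve h_{j-1}$ for $j\geq1$, we get $(z-T_1^*)q(z)=(z/\ve)^Lh_L$. The resolvent identity now gives
\begin{equation}\label{big}
(z-T')^{-1}-(z-T_1)^{-1}=\ve\,(\ve/z)^{2L}\,p(z)\otimes q(z).
\end{equation}

Suppose that $x$ and $y$ satisfy
\begin{equation}\label{test}
\|x\|\le1,\qquad\|y\|\le1,\qquad\max_{z\in\Delta}|\langle(z-T')^{-1}x,y\rangle|\le1.
\end{equation}
From \eqref{small}, \eqref{big} and $z/\ve\le1/2$, it follows that
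\begin{equation}\label{prod}
\ve\,|\langle x,q(z)\rangle|\,|\langle p(z),y\rangle|\le(1+C+C^2\ve L)\,2^{-L},\qquad z\in\Delta.
\end{equation}

{\sf Step 5: The choice of $L$.}
We claim that, for all large $L$, condition \eqref{test} implies
\begin{equation}\label{dich}
|\langle x,u\rangle|\,|\langle v,y\rangle|\le\eta.
\end{equation}
On $\Delta$, the functions $z^r\langle x,q(z)\rangle$ and $z^r\langle p(z),y\rangle$ agree with polynomials $\varphi$ and $\psi$ in $z$. These polynomials are bounded on the disc $|z|<3\ve/4$ by a constant independent of $L$, $x$ and $y$. Their coefficients of $z^{r-1}$ are $\langle x,u\rangle$ and $\langle v,y\rangle$, respectively.

If the claim fails, there are $x_L,y_L$ satisfying \eqref{test} but not \eqref{dich} for infinitely many $L$. By Montel's theorem, along a subsequence, the corresponding polynomials converge locally uniformly on this disc to holomorphic functions $\varphi_\infty$ and $\psi_\infty$. In each limit, the coefficient of $z^{r-1}$ has modulus at least $\eta$, so neither function is identically zero. But \eqref{prod} shows that $\varphi_\infty\psi_\infty=0$ on $\Delta$. This contradiction proves the claim, and we fix such an $L$.

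{\sf Step 6: Stability.}
Recall that $\sigma(T')\subseteq X$. Choose $\delta>0$ so that $\|S-T'\|<\delta$ implies
$$\sigma(S)\subseteq\{z:\re z<\ve/4\},\qquad\max_{z\in\Delta}\|(z-S)^{-1}-(z-T')^{-1}\|\le1.$$
Let $\cM\in\Lat S$, and take $x\in\cM$ and $y\in\cM^\perp$ of norm at most $1$. The function $\langle(z-S)^{-1}x,y\rangle$ vanishes for large $|z|$. It therefore vanishes on the unbounded component of the resolvent set of $S$, which contains $\Delta$. Thus \eqref{test} holds, and so does \eqref{dich}. Taking the supremum over $x$ and $y$ proves (ii).
\end{proof}

\subsection{\large\sf Rigidity}
Because of the stability in Proposition \ref{link}, we can treat all pairs of atoms, one after another.

\begin{thm}\label{rigid}
Let $A\in\cC(X)$ and $\ve>0$. There are a compact operator $K$ with $\|K\|<\ve$ and a totally ordered orthonormal basis $\Lambda$ such that the invariant subspaces of $A+K$ are exactly the closed spans of the initial segments of $\Lambda$. In particular, $A+K$ is unicellular.
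\end{thm}

\begin{proof}
By Proposition \ref{model}, we may start from an admissible operator that differs from $A$ by a compact operator of norm less than $\ve/2$. Choose an orthonormal basis $\xi_1,\xi_2,\ldots$ of $\cH$, each of whose members lies in one of the summands $\cH_k$. At stage $n=1,2,\ldots$, we do the following.
\begin{enumerate}
\item[(a)] Append spare summands to the flag until $\xi_n\in\cG$. Then use Lemma \ref{root} to put $\xi_n$ in the span of the atoms.
\item[(b)] For each of the finitely many pairs $v\prec u$ of atoms present after (a), apply Proposition \ref{link} with $\eta=1/n$.
\end{enumerate}

Each of these perturbations is compact and can be as small as we please. To fix their sizes, we carry along an open ball centred at the current operator, beginning with radius $\ve/2$. Each new operator is chosen inside the current ball. The new ball is then chosen to have its closure inside the old one, and to have at most half its radius. After an application of Proposition \ref{link}, we also take the radius smaller than the number $\delta$ given there.

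The centres converge in norm to an operator $T$ that lies in all the balls. Hence $K=T-A$ is compact and $\|K\|<\ve$. Let $\Lambda$ be the set of all atoms created in the process. Each flag extends the previous one, so $\Lambda$ is an orthonormal set, totally ordered by $\prec$. By (a), it is a basis.

If $v\prec u$, then the matrix entry from $v$ to $u$ is zero at every stage at which both atoms are present. Thus $\langle Tv,u\rangle=0$, and every initial segment spans an invariant subspace of $T$.

Conversely, let $\cM\in\Lat T$. Every pair $v\prec u$ is treated in (b) for all large $n$. Therefore
\begin{equation}\label{exact}
v\prec u\ \text{ and }\ P_{\cM}u\neq0\quad\Longrightarrow\quad v\in\cM.
\end{equation}
Put $\Sigma=\{u\in\Lambda:P_{\cM}u\ne0\}$, so that $\cM\subseteq\bigvee\Sigma$. By \eqref{exact}, $\Sigma$ is an initial segment, and $\cM$ contains every member of $\Sigma$ other than the largest, if there is one. If $\Sigma$ has a largest member $u$, then $\cM$ is not orthogonal to $u$, and so it contains $u$ as well. Hence $\cM=\bigvee\Sigma$.
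\end{proof}

\subsection{\large\sf A complete description of the unicellular operators modulo the compacts}

\begin{thm}\label{main}
Let $A$ be an operator on $\cH$.
\begin{enumerate}
\item There is a compact $K$ such that $A+K$ is unicellular if and only if $A$ is biquasitriangular and $\sigma_e(A)$ is connected. In that case, given $\ve>0$, we can take $\|K\|<\ve+d(A)$.
\item The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For every $\ve>0$, there is a compact $K$ with $\|K\|<\ve$ such that $A+K$ is unicellular.
\item[(ii)] $A$ is a norm limit of unicellular operators.
\item[(iii)] $A$ is biquasitriangular, and both $\sigma(A)$ and $\sigma_e(A)$ are connected.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
The necessity in (1) follows from Proposition \ref{nec}. For the sufficiency, add a scalar to $A$ so that $X=\sigma_e(A)$ satisfies \eqref{norm}. By Theorem \ref{tools}(B), a compact perturbation of norm less than $\ve/2+d(A)$ moves $A$ into $\cC(X)$. Now apply Theorem \ref{rigid} with $\ve/2$.

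In (2), it is clear that (i) implies (ii). Suppose that unicellular operators $T_n$ converge to $A$, and pick $\lambda_n\in\sigma(T_n)$. Passing to a subsequence, we may assume that $\lambda_n\to\lambda$. By Proposition \ref{nec} and Theorem \ref{tools}(A), each $T_n-\lambda_n$ is a limit of nilpotent operators. The same is then true of $A-\lambda$, and Theorem \ref{tools}(A) gives (iii).

Finally, assume (iii). Since $\sigma(A)$ is connected and $\cH$ is infinite dimensional, $\sigma_0(A)$ is empty. Thus $d(A)=0$, and (i) follows from (1).
\end{proof}

The equivalence of (ii) and (iii) already follows from Herrero's work \cite{H90}. The new assertions are (1) and the equivalence with (i).

\begin{cor}\label{spectra}
A subset of $\mathbb C$ is the spectrum of a unicellular operator on $\cH$ if and only if it is non-empty, compact and connected. Moreover, every normal operator on $\cH$ with connected spectrum has arbitrarily small compact perturbations that are unicellular and have the same spectrum.
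\end{cor}

\begin{proof}
Every non-empty compact set is the spectrum of a normal operator $N$ on $\cH$. Such an operator is biquasitriangular, and $\sigma(N)=\sigma_e(N)$ if $\sigma(N)$ is connected. Apply Theorem \ref{main} and Proposition \ref{nec}.
\end{proof}

We also obtain a Jordan form modulo the compact operators.

\begin{cor}
An operator $A$ on $\cH$ has a compact perturbation similar to a finite direct sum of unicellular operators if and only if $A$ is biquasitriangular and $\sigma_e(A)$ has finitely many components.
\end{cor}

\begin{proof}
The necessity follows by applying Proposition \ref{nec} to the infinite dimensional summands. For the converse, Theorem \ref{tools}(B) lets us assume that $\sigma(A)=\sigma_e(A)$. By the Riesz decomposition, $A$ is similar to a finite direct sum of biquasitriangular operators, each of which has a component of $\sigma_e(A)$ as its essential spectrum. Apply Theorem \ref{main} to each summand.
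\end{proof}

\begin{rem}
The compact operators cannot be replaced by a Schatten class. Let $A$ be multiplication by $t$ on $L^2[0,1]$, and let $K$ belong to a Schatten class. If $A+K$ were unicellular, its spectrum would be $[0,1]$ by Proposition \ref{nec}. It would then be decomposable (cf. \cite{RaRa}), and its spectral subspaces for two disjoint subintervals would be incomparable.
\end{rem}

\section{An application of flags to commutants}

Rosenthal \cite{Ro} showed that an operator commuting with a unicellular operator $T$ leaves every member of $\Lat T$ invariant. For a Jordan block, such an operator is a polynomial in $T$. One may ask whether, in general, it lies in the weakly closed algebra generated by $T$, or at least whether the commutant is abelian. Wogen \cite{W} found operators $T$ for which this algebra is smaller than the set of operators that commute with $T$ and preserve $\Lat T$. We show that even for a unicellular $T$, both questions have a negative answer.

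The example joins two weighted shifts, in the spirit of \cite{BD}. As in Section 3, it is unicellular because the link between the two ends of the flag dominates the resolvent.

For $k\ge1$, let
$$a_k=\frac1{k+\theta_k},\qquad b_k=\frac1{k+1-\theta_k},\qquad\theta_k\in\{0,1\}.$$
Both sequences are non-increasing, and both lie between $1/(k+1)$ and $1/k$. Put $\alpha_k=a_1\cdots a_k$ and $\beta_k=b_1\cdots b_k$, with $\alpha_0=\beta_0=1$. We have $a_k/b_k=((k+1)/k)^{\pm1}$, the sign being determined by $\theta_k$. Taking $\theta_k$ constant on sufficiently long runs, we arrange that $\liminf\alpha_n/\beta_n=\liminf\beta_n/\alpha_n=0$. Choose infinite sets $\Sigma=\{n_1<n_2<\cdots\}$ and $\Sigma'$ of positive integers such that
\begin{equation}\label{sets}
\sum_{n\in\Sigma}(\alpha_n/\beta_n)^2<\infty,\qquad\sum_{n\in\Sigma'}(\beta_n/\alpha_n)^2<\infty,\qquad n_{i+1}\ge100\,n_i.
\end{equation}

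In this section $\cH=\cH_0\oplus\mathbb Ch\oplus\cH_2$, where $h$ is a unit vector, and $\cH_0$ and $\cH_2$ have orthonormal bases $(e_k)_{k\ge0}$ and $(f_k)_{k\ge0}$. Define $A$ on $\cH_0$ and $B$ on $\cH_2$ by
$$Ae_0=0,\quad Ae_k=a_ke_{k-1},\qquad B^*f_0=0,\quad B^*f_k=b_kf_{k-1}\qquad(k\geq1).$$
We use the following theorem of Donoghue and Nikolski\u{\i} (cf. \cite[Section 4.4]{RR}). For a backward shift with positive, non-increasing, square summable weights, the non-trivial invariant subspaces are the spans of finite initial segments of the basis. This applies to $A$ and to $B^*$. Set
$$c=\sum_{n\in\Sigma}a_ne_{n-1},\quad d=\sum_{n\in\Sigma'}b_nf_{n-1},\quad\xi=\sum_{k\geq0}\frac{e_k}{k+1},\quad\zeta=\sum_{k\geq0}\frac{f_k}{k+1},$$
and
\begin{equation}\label{T}
T=\begin{pmatrix}A&c\otimes h&\xi\otimes\zeta\\0&0&h\otimes d\\0&0&B\end{pmatrix}.
\end{equation}
This operator is Hilbert--Schmidt and quasi-nilpotent. For $s>0$, write $\cR_A(s)=(I-sA)^{-1}$ and $\cR_B(s)=(I-sB)^{-1}$. Both have norm at most $e^s$, because $\|A^k\|$ and $\|B^k\|$ are at most $1/k!$.

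\begin{lem}\label{growth}
\begin{enumerate}
\item[(i)] If $y_0\in\cH_0$ and $x_2\in\cH_2$ are non-zero, then there is an $N$ such that $|\langle\cR_A(s)\xi,y_0\rangle|$ and $|\langle\cR_B(s)x_2,\zeta\rangle|$ are at least $s^{-N}e^s$ for all large $s$.
\item[(ii)] Along the sequence $s=10\,n_i$, we have $\|\cR_A(s)c\|=O(se^{s/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $j$ be the least index with $\langle e_j,y_0\rangle\ne0$, and put
$$t_k=\frac{\alpha_{k+j}}{\alpha_j\,(k+j+1)}\ \ge\ \frac1{(k+j+2)!}.$$
Then $\langle A^k\xi,y_0\rangle=t_k\sum_{m\ge0}\rho_{k,m}\langle e_{j+m},y_0\rangle$, where $\rho_{k,0}=1$ and
$$0\le\rho_{k,m}\le\prod_{l=1}^m\frac{a_{k+j+l}}{a_{j+l}}\le\prod_{l=1}^m\frac{j+l+1}{k+j+l}.$$
For fixed $m\ge1$, the last product decreases to $0$ as $k\to\infty$. For $k=3$, it is $O(m^{-2})$. By dominated convergence, $\langle A^k\xi,y_0\rangle/t_k\to\langle e_j,y_0\rangle$.

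The sum $\sum t_ks^k$ has positive coefficients and is at least $\frac12s^{-j-2}e^s$ for large $s$. In particular, it dominates every polynomial. It follows that
$$\langle\cR_A(s)\xi,y_0\rangle\Big/\sum_kt_ks^k\longrightarrow\langle e_j,y_0\rangle\qquad(s\to\infty).$$
This proves the first estimate. The second is the same statement for $B^*$.

(ii) Since $a_l\le1/l$, we have
$$\|\cR_A(s)c\|\le\sum_{n\in\Sigma}\sum_{k=1}^ns^{k-1}\frac{(n-k)!}{n!}.$$
For $s=10\,n_i$, each $n\in\Sigma$ satisfies either $n\le s/10$ or $n\ge10s$. In the first case,
$$s^k\frac{(n-k)!}{n!}\le\frac{s^n}{n!}\le\Big(\frac{es}n\Big)^n\le(10e)^{s/10}\le e^{s/2},$$
and there are at most $s^2$ such pairs $(n,k)$. In the second case, the inequality $n!/(n-k)!\ge(n/e)^k$ shows that the inner sum is at most $4/n$. Finally, $\sum_{n\in\Sigma}1/n$ is finite.
\end{proof}

\begin{thm}
The Hilbert--Schmidt operator $T$ in \eqref{T} is unicellular. Its commutant contains Hilbert--Schmidt operators $Y$ and $Z$ with $YZ=0$ and $ZY\ne0$.
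\end{thm}

\begin{proof}
Let $\cM\in\Lat T$. We consider three cases.

{\sf Case 1:} $\cM\subseteq\cH_0\oplus\mathbb Ch$. If $\cM\subseteq\cH_0$, then $\cM$ belongs to the chain $\Lat A$. Otherwise, $\cM$ contains a vector $x_0+h$ with $x_0\in\cH_0$, and hence it contains $Ax_0+c$. Since $\Sigma$ is infinite, $c\notin\ran A$. All finitely supported vectors lie in $\ran A$, so $Ax_0+c$ has infinite support. It is therefore cyclic for $A$, and $\cM=\cH_0\oplus\mathbb Ch$.

{\sf Case 2:} $\cM\supseteq\cH_0$. Apply the argument of Case 1 to $T^*$ and $\cM^\perp$. Either $\cM^\perp$ belongs to the chain $\Lat B^*$, or $\cM=\cH_0$.

The subspaces found in these two cases form a single chain, so it remains to exclude the third.

{\sf Case 3:} Neither inclusion holds. Then there is an $x\in\cM$ whose component $x_2$ in $\cH_2$ is non-zero, and there is a $y\in\cM^\perp$ whose component $y_0$ in $\cH_0$ is non-zero. We have $\langle(I-sT)^{-1}x,y\rangle=0$ for all $s$. The upper right entry of $(I-sT)^{-1}$ is
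$$\cR_A(s)\big(s\,\xi\otimes\zeta+s^2\,c\otimes d\big)\cR_B(s),$$
and all the other entries have norm $O(se^s)$. By Lemma \ref{growth}(ii), along $s=10\,n_i$,
$$s\,\langle\cR_B(s)x_2,\zeta\rangle\,\langle\cR_A(s)\xi,y_0\rangle=O(s^3e^{3s/2}).$$
This contradicts Lemma \ref{growth}(i). Hence $T$ is unicellular.

Now define
$$Y=0\ \text{ on }\ \cH_0\oplus\mathbb Ch,\qquad Yf_k=\beta_k^{-1}T^kh\quad(k\ge0).$$
For $k\ge1$, we have $T^kh=\sum_{n\in\Sigma,\,n\ge k}(\alpha_n/\alpha_{n-k})\,e_{n-k}$. For $1\le k\le n$,
$$\frac{\alpha_n}{\alpha_{n-k}\beta_k}=\frac{\alpha_n}{\beta_n}\prod_{l=1}^{n-k}\frac{b_{k+l}}{a_l}\le\frac{\alpha_n}{\beta_n}\,(n+1)\binom{n+1}{k}^{-1}.$$
The factor $(n+1)\binom{n+1}k^{-1}$ equals $1$ for $k=1$ and $k=n$, and is at most $2/n$ in between. So, by \eqref{sets},
$$\sum_{k\ge0}\|Yf_k\|^2\le1+6\sum_{n\in\Sigma}(\alpha_n/\beta_n)^2<\infty,$$
and $Y$ is Hilbert--Schmidt. Both $YT$ and $TY$ vanish on $\cH_0\oplus\mathbb Ch$, while
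$$YTf_k=b_{k+1}Yf_{k+1}=\beta_k^{-1}T^{k+1}h=TYf_k.$$
Thus $Y$ commutes with $T$.

In the same way, using $\Sigma'$, the formulas
$$W=0\ \text{ on }\ \mathbb Ch\oplus\cH_2,\qquad We_k=\alpha_k^{-1}T^{*k}h\quad(k\geq0)$$
define a Hilbert--Schmidt operator that commutes with $T^*$. Put $Z=W^*$. Then $Z$ commutes with $T$, and $\ran Z\subseteq\cH_0\subseteq\ker Y$, so $YZ=0$. On the other hand,
$$\langle ZYf_0,e_0\rangle=\langle Yf_0,We_0\rangle=\langle h,h\rangle=1.\qedhere$$
\end{proof}

\end{document}
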